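# Dilating two commuting CP-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two commuting continuous CP-semigroups on a von Neumann algebra have a simultaneous endomorphic dilation, answering a question of Shalit. For semigroups on $B(H)$, the algebra $B(H)$ is a corner of the dilation algebra. We show that the latter cannot always be a type I factor. This gives a Markov semigroup with a dilation but no full normal dilation. We also construct a CP-semigroup on $M_7(\mathbb C)$ with a dilation but no strong dilation. These two examples answer the two problems singled out by Shalit and Skeide.

## 1. Introduction

### Definitions

Let $S$ be $\mathbb N^d$ or $\mathbb R_+^d$, where $0\in\mathbb N$. A *CP-semigroup* on a von Neumann algebra $M$ is a semigroup $(T_x)_{x\in S}$ of normal completely positive contractions with $T_0=\mathrm{id}$. It is *Markov* if every $T_x$ is unital, and *continuous* if every orbit $x\mapsto T_x(b)$ is $\sigma$-weakly continuous. A continuous CP-semigroup over $\mathbb R_+^2$ is the same as a commuting pair of continuous one-parameter CP-semigroups.

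Following [SSk], a *dilation* of $T$ is a triple $(A,\theta,p)$. Here $A$ is a unital C\*-algebra, $\theta$ is a semigroup of \*-endomorphisms of $A$, and $p\in A$ is a projection with
$$pAp=M,\qquad p\,\theta_x(b)\,p=T_x(b)\quad(b\in M).$$
The dilation is

- *strong* if $p\theta_x(a)p=T_x(pap)$ for all $a\in A$;
- *normal* if $A$ is a von Neumann algebra and each $\theta_x$ is normal;
- *full* if it is normal and $p$ has central support $1$. For $M=B(H)$ this means $A\cong B(K)$.

A dilation of a Markov semigroup satisfies $\theta_x(p)\ge p$, and so is strong.

### Previous results

Every one-parameter CP-semigroup has a full strong dilation [B1, BS, MS, A]. Normal strong dilations exist over $\mathbb N^2$, by Bhat [B2] for $B(H)$ and Solel [So] in general. Over $\mathbb N^3$ strong dilations need not exist [SSo, SSk].

For $\mathbb R_+^2$ the best results are Shalit's. He constructed dilations for *strongly commuting* pairs, in the Markov case [Sh1] and for general CP-semigroups on $B(H)$ [Sh2]. For $M=B(H)$ his dilations act on some $B(K)$. (The case $M=M_n(\mathbb C)$ is announced in [Sh1], but it relies on a definition of strong commutation later found too weak; see [Sh2, §2].)

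To my knowledge the following questions have remained open.

1. Can any two commuting CP-semigroups be dilated simultaneously? [Sh1], [Sh3, Introduction]
2. Is there a Markov semigroup with a dilation but no full dilation? [SSk, Abstract]
3. Is there a CP-semigroup with a dilation but no strong dilation? The abstract of [SSk] calls this the most prominent of its open problems.

### New results

**Theorem A.** *Let $T$ be a continuous CP-semigroup over $\mathbb R_+^2$ on a von Neumann algebra $M$. There are a von Neumann algebra $N$, a continuous semigroup $\theta$ of normal endomorphisms of $N$, a normal \*-embedding $i:M\to N$ and a normal unital completely positive map $E:N\to M$ with*
$$E\circ i=\mathrm{id},\qquad E\circ\theta_x=T_x\circ E\quad(x\in\mathbb R_+^2).$$
*If $T$ is Markov then $\theta$ is unital. If $M_*$ is separable then so is $N_*$.*

*If $M$ is a direct sum of type I factors, for instance $B(H)$, we can also arrange that $i(E(a))=pap$ with $p=i(1)$. Then $(N,\theta,p)$ is a normal strong dilation.*

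In Question 1, a dilation of $T$ on $M\subseteq B(H)$ is defined as an endomorphism semigroup $\alpha$ on a von Neumann algebra $R\subseteq B(K)$, together with an isometry $u:H\to K$, such that $u^*Ru=M$ and $u^*\alpha_x(a)u=T_x(u^*au)$. Theorem A gives this for every $M$: represent $N$ by the direct sum of the Stinespring representation of $E$ and a faithful normal representation. The corner form of the definition, which Shalit also uses, additionally requires $uu^*\in R$. We prove that refinement only for direct sums of type I factors.

**Theorem B.** *There is a continuous Markov semigroup over $\mathbb R_+^2$ on $B(H)$, with $H$ separable, that has a continuous normal dilation but no full dilation, continuous or not.*

This answers Question 2 for von Neumann algebras. It also shows that the type I conclusion of Shalit's theorems fails without strong commutation.

**Theorem C.** *There is a CP-semigroup over $\mathbb N^3$ on $M_7(\mathbb C)$ that has a full dilation but no strong dilation on any C\*-algebra.*

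### Method

The organising idea is the bifunctor theorem of Faul, Manuell and Siqueira [FMS, Theorem 6.1]: a pseudofunctor on a product amounts to its two restrictions together with an invertible distributive law.

A product system is a pseudofunctor from a monoid to Hilbert spaces or correspondences. So a two-parameter product system amounts to two one-parameter systems and unitary *crossings* $F_{(s,0)}\otimes F_{(0,t)}\to F_{(0,t)}\otimes F_{(s,0)}$ that slide through the products in each variable. For product systems this principle also appears in [FS, So, Sh1, SSk].

We use it in both directions. On a lattice the elementary crossing can be chosen freely. Theorem A takes a limit of the resulting dilations without asking the crossings to converge. For Theorem B we show that the sliding rules would force a crossing to create infinite entanglement. For Theorem C the obstruction is the Yang–Baxter equation for three crossings.

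## 2. Two lemmas

Both lemmas are essentially in [SSk]. Inner products are linear in the second variable.

**Lemma 1.** *Let $(A,\theta,p')$ dilate a Markov semigroup $T'$ on $M_0$. Let $q\in M_0$ be a projection with $T'_x(q)\ge q$ for all $x$, and put $p=p'-q$. Then $\theta$ preserves $(1-q)A(1-q)$, and its restriction is a strong dilation of $b\mapsto pT'_x(b)p$ on $pM_0p$.*

*Proof.* From $q\theta_x(q)q=q$ we get $\theta_x(q)\ge q$, so $\theta_x(1-q)\le 1-q$. For $a\in(1-q)A(1-q)$ we have $p'ap'=pap$. Hence $p\theta_x(a)p=pT'_x(pap)p$. ∎

Call a family of Kraus operators $(A_r)$ *independent* if $\sum c_rA_r=0$ with $c\in\ell^2$ implies $c=0$.

**Lemma 2.** *Let $(A,\theta,p)$ be a strong dilation of a CP-semigroup $T$ on $B(H)$. Assume that it is normal or that $\dim H<\infty$. There are Hilbert spaces $F_x$, with $F_0=\mathbb C$, associative isometric products $F_x\otimes F_y\to F_{x+y}$, and contractions $V_x:H\to H\otimes F_x$, with the following properties.*

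1. *$V_{x+y}=(V_x\otimes1)V_y$, where $F_x\otimes F_y$ is identified with its image.*
2. *If $T_x(b)=\sum A_r^*bA_r$ with $(A_r)$ independent, then $V_x=\sum A_r\otimes\alpha_r$ for an orthonormal family $(\alpha_r)$ in $F_x$.*
3. *If the dilation is full, the products are unitary.*

*Proof.* Fix a unit vector $\Omega\in H$ and put $q=|\Omega\rangle\langle\Omega|$, so that $qAq=\mathbb Cq$. Let $F_x=\theta_x(q)Aq$, with $\xi^*\eta=\langle\xi,\eta\rangle q$. For $\xi\in F_x$ and $\eta\in F_y$ put $\xi\cdot\eta=\theta_y(\xi)\eta$. This product is associative and isometric.

Put $v_x(k,h)=\theta_x(|\Omega\rangle\langle k|)\,|h\rangle\langle\Omega|\in F_x$. Then
$$\langle v_x(k,h),v_x(k',h')\rangle=\langle h,T_x(|k\rangle\langle k'|)h'\rangle .$$
For an orthonormal basis $(h_m)$ of $H$, the map $V_xh=\sum_m h_m\otimes v_x(h_m,h)$ therefore satisfies $V_x^*(b\otimes1)V_x=T_x(b)$. Independent Kraus operators give the minimal Stinespring representation, and its uniqueness gives (2).

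Strongness implies $\theta_y(1-p)p=0$. Hence
$$\sum_m v_x(k,h_m)\cdot v_y(h_m,h)=\theta_y\big(\theta_x(|\Omega\rangle\langle k|)\,p\big)|h\rangle\langle\Omega|=v_{x+y}(k,h),$$
which is (1).

If $A=B(K)$ then $q$ has rank one, so $\theta_x(q)=\sum\xi_m\xi_m^*$ with $\xi_m\in F_x$. Each $\zeta\in F_{x+y}$ equals $\sum\xi_m\cdot(\theta_y(\xi_m^*)\zeta)$, and $\theta_y(\xi_m^*)\zeta\in F_y$. This proves (3). ∎

From now on we write the product in $F$ by juxtaposition.

## 3. Proof of Theorem A

### 3.1. The lattice

The following is known [B2, So, SSk]. We recall the construction, which collates a distributive law.

**Proposition 3.** *Every CP-semigroup over $\mathbb N^2$ has a strong dilation, with unital endomorphisms in the Markov case.*

*Proof.* First let the generators $\Phi_1,\Phi_2$ be unital. Let $(X_j,\xi_j)$ be their GNS W\*-correspondences, so $\langle\xi_j,b\xi_j\rangle=\Phi_j(b)$. Put $X=X_1\oplus X_2$.

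The vectors $\xi_1\otimes\xi_2$ and $\xi_2\otimes\xi_1$ generate orthogonal complemented copies, inside $X\otimes X$, of the GNS correspondence of $\Phi_1\Phi_2$. Let $\sigma$ be the unitary that exchanges the two copies and their cyclic vectors and fixes their complement.

Moving $n$ tensor factors past $m$ others by means of $\sigma$ defines an invertible distributive law between two copies of $(X^{\otimes n})_n$. Its collation is a product system $X_{(m,n)}=X^{\otimes m}\otimes X^{\otimes n}$. The vectors $\xi_{(m,n)}=\xi_1^{\otimes m}\otimes\xi_2^{\otimes n}$ satisfy $\xi_k\xi_l=\xi_{k+l}$.

Let $Y$ be the self-dual completion of the inductive limit of the right modules $X_k$ along the isometries $\zeta\mapsto\xi_l\zeta$. Let $\xi\in Y$ be the common image of the $\xi_k$. The products induce associative unitaries $Y\otimes X_k\to Y$ sending $\xi\otimes\xi_k$ to $\xi$. On the adjointable operators on $Y$, put $\theta_k(a)=a\otimes1$ and $p=\xi\xi^*$. Then $\langle\xi,\theta_k(a)\xi\rangle=T_k(\langle\xi,a\xi\rangle)$, as required.

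In general, dilate the Markov semigroup $(b,z)\mapsto(T_k(b)+z(1-T_k(1)),z)$ on $M\oplus\mathbb C$, and apply Lemma 1 with $q=(0,1)$. ∎

### 3.2. The continuum limit

Theorem A follows from Proposition 3 and the next result, which holds for every $d$.

**Theorem 4.** *Let $T$ be a continuous CP-semigroup over $\mathbb R_+^d$ on $M$. Suppose that for every $n\ge1$ the semigroup $(T_{k/n})_{k\in\mathbb N^d}$ has a strong dilation $(A_n,\theta^n,p_n)$, with $\theta^n$ unital if $T$ is Markov. Then all the conclusions of Theorem A hold for $T$.*

Discretisation was used for contraction semigroups by Ptak [P]. Step 3 below adapts a device of Borchers [Bo] for automorphism groups.

*Proof.* Write $|x|$ for the maximum norm. A weakly continuous one-parameter semigroup on a Banach space is strongly continuous. Applying this to $M_*$ along each axis gives
$$\|\varphi\circ T_x-\varphi\|\to0\quad\text{as }x\to0,\qquad\varphi\in M_*.\tag{3.1}$$

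**Step 1: equicontinuous sequences.** For $a=(a_n)$ in $\prod A_n/\bigoplus A_n$, the bounded sequences modulo the null sequences, put
$$\delta_a(\varepsilon)=\limsup_n\ \max_{|k|\le n\varepsilon}\|\theta^n_k(a_n)-a_n\|.$$
We have $\delta_{a^*}=\delta_a$, $\ \delta_{ac}\le\|a\|\delta_c+\|c\|\delta_a$ and $|\delta_a-\delta_c|\le2\|a-c\|$. So the elements with $\delta_a(\varepsilon)\to0$ as $\varepsilon\to0$ form a C\*-algebra $\mathcal C$.

For $a\in\mathcal C$ put $\theta_x(a)=(\theta^n_{\lfloor nx\rfloor}(a_n))_n$. Then
$$\delta_{\theta_x(a)}\le\delta_a,\qquad\|\theta_x(a)-a\|\le\delta_a(|x|).$$
Since $\lfloor n(x+y)\rfloor-\lfloor nx\rfloor-\lfloor ny\rfloor\in\{0,1\}^d$, we also have $\theta_{x+y}=\theta_x\theta_y$ on $\mathcal C$. Thus $\theta$ is a semigroup of endomorphisms of $\mathcal C$ with norm continuous orbits.

Fix a free ultrafilter $\mathcal U$ and put $E(a)=\lim_{\mathcal U}p_na_np_n$, a $\sigma$-weak limit in $M$. The map $E$ is a completely positive contraction. Strongness and (3.1) give
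$$E(\theta_x(a))=\lim_{\mathcal U}T_{\lfloor nx\rfloor/n}(p_na_np_n)=T_x(E(a)).$$

**Step 2: approximate embeddings.** For $b\in M$ and $\varepsilon>0$, let $j_\varepsilon(b)_n$ be the average of $\theta^n_k(b)$ over $k\in\{0,\dots,\lfloor n\varepsilon\rfloor\}^d$. Comparing this cube with its translates gives
$$\delta_{j_\varepsilon(b)}(\varepsilon')\le2d\,\|b\|\,\varepsilon'/\varepsilon .$$
So $j_\varepsilon:M\to\mathcal C$ is a completely positive contraction. By (3.1), $E(j_\varepsilon(b))\to b$ $\sigma$-weakly as $\varepsilon\to0$.

Choose a $\sigma$-weakly dense C\*-subalgebra $M_1\subseteq M$, separable if $M_*$ is separable. If $M=\bigoplus B(H_\lambda)$, take $M_1$ to be the $c_0$-sum of the compact operators on the $H_\lambda$.

Let $C\subseteq\mathcal C$ be the C\*-algebra generated by all $\theta_x(j_{1/m}(b))$ with $x\in\mathbb R_+^d$, $m\ge1$ and $b\in M_1$, together with $1$ in the Markov case. It is $\theta$-invariant, and it is separable if $M_1$ is.

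**Step 3: a von Neumann completion.** Let $\mathcal N$ be the smallest closed subspace of $C^*$ that contains all $\varphi\circ E$ with $\varphi\in M_*$ and is stable under
$$\psi\mapsto\psi(a\,\cdot),\qquad\psi\mapsto\psi(\cdot\,a),\qquad\psi\mapsto\psi\circ\theta_x\qquad(a\in C).$$
Every $\psi\in\mathcal N$ satisfies
$$\|\psi\circ\theta_x-\psi\|\to0\quad\text{as }x\to0.\tag{3.2}$$
Indeed, the functionals satisfying (3.2) form a closed subspace. It contains each $\varphi\circ E$ by (3.1), and it is stable under each $\theta_y$ by commutativity. It is stable under multiplication because, for $\|c\|\le1$,
$$|\psi(a\theta_x(c))-\psi(ac)|\le\|\psi\|\,\|a-\theta_x(a)\|+\|\psi\circ\theta_x-\psi\|\,\|a\|,$$
and similarly on the other side.

The annihilator $\mathcal N^\perp$ is a $\sigma$-weakly closed ideal of $C^{**}$, invariant under each $\theta_x^{**}$. So $N=C^{**}/\mathcal N^\perp$ is a von Neumann algebra with predual $\mathcal N$. The natural homomorphism $\iota:C\to N$ has $\sigma$-weakly dense range.

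The maps $\theta_x$ and $E$ induce normal maps on $N$, which we denote by the same letters. They still satisfy $E\theta_x=T_xE$. By (3.2), $x\mapsto\psi\circ\theta_x$ is norm continuous for $\psi\in\mathcal N$, so $\theta$ is continuous. In the Markov case $\theta$ is unital. If $M_*$ is separable, then $\mathcal N$ is generated using countably many $\varphi$, $a$ and $x$, so it is separable.

**Step 4: an exact embedding.** Let $j:M_1\to N$ be a point-$\sigma$-weak cluster point of the maps $\iota\circ j_{1/m}$. It is a completely positive contraction. Since $E$ is normal, $E\circ j=\mathrm{id}$. By the Schwarz inequality,
$$b^*b=E(j(b))^*E(j(b))\le E(j(b)^*j(b))\le E(j(b^*b))=b^*b .$$
The same holds for $b^*$. Hence $j(M_1)$ lies in the multiplicative domain
$$D=\{a\in N:\ E(ac)=E(a)E(c),\ E(ca)=E(c)E(a)\text{ for all }c\in N\}.$$
This is a $\sigma$-weakly closed \*-subalgebra, and $E|_D$ is a normal homomorphism. Its range is $\sigma$-weakly closed and contains $M_1$, so it is $M$.

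The kernel of $E|_D$ is a direct summand of $D$, and $E$ maps the complementary summand isomorphically onto $M$. Let $i$ be the inverse isomorphism. Then $Ei=\mathrm{id}$, and $1\ge E(1)\ge E(i(1))=1$.

**Step 5: the corner.** Now let $M=\bigoplus B(H_\lambda)$ act on $H=\bigoplus H_\lambda$. Fix $a,c\in C$ and $b\in M_1$.

The element $E(a\,j_\varepsilon(b)\,c)$ is the ultralimit of the averages of $p_na_n\theta^n_k(b)c_np_n$. Replacing $a_n,c_n$ by $\theta^n_k(a_n),\theta^n_k(c_n)$ changes this ultralimit by at most
$$\|b\|\big(\|c\|\delta_a(\varepsilon)+\|a\|\delta_c(\varepsilon)\big).$$
After the replacement, the terms are
$$p_n\theta^n_k(a_nbc_n)p_n=T_{k/n}\big((p_na_np_n)\,b\,(p_nc_np_n)\big).$$
So (3.1) gives, $\sigma$-weakly,
$$\lim_{\varepsilon\to0}E(a\,j_\varepsilon(b)\,c)=\lim_{\mathcal U}\,(p_na_np_n)\,b\,(p_nc_np_n)=E(a)\,b\,E(c).$$
The last equality holds because $b$ is compact. Consequently
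$$E(\iota(a)j(b)\iota(c))=E(a)\,b\,E(c).\tag{3.3}$$

Let $E=u^*\pi(\cdot)u$ be the minimal Stinespring representation of $E$ on $N$. Here $\pi$ is normal and $u$ is an isometry. The vectors $\pi(\iota(c))uh$ are total, so (3.3) says that $\pi(j(b))=ubu^*$. It follows that $uMu^*\subseteq\pi(N)$.

Let $z\in N$ be the central projection for which $\pi:zN\to\pi(N)$ is an isomorphism. Redefine $i(b)$ to be the element of $zN$ with $\pi(i(b))=ubu^*$, and put $p=i(1)$. We still have $Ei=\mathrm{id}$. For every $a\in N$ we have $\pi(pap)=uE(a)u^*$, and so $pap=i(E(a))$. ∎

## 4. Proof of Theorem B

The example has two clocks and a row of qubits. The first clock runs up to infinity in finite time and measures each qubit it passes. The second comes down from infinity and measures in the complementary basis.

### 4.1. The semigroup

**Clocks.** Let $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. Put $\lambda_m=(m+1)^2$ for $m\in\mathbb N$, and $\lambda_\infty=1$. Let $\tau_m$, for $m\in\bar{\mathbb N}$, be independent exponential variables with rates $\lambda_m$. Their sum is almost surely finite. For $i\le j$ in $\bar{\mathbb N}$ put
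$$\mu_s(i,j)=\Pr\Big(\sum_{i\le m<j}\tau_m\le s<\sum_{i\le m\le j}\tau_m\Big),\qquad
\nu_s(j,i)=\Pr\Big(\sum_{i<m\le j}\tau_m\le s<\sum_{i\le m\le j}\tau_m\Big).$$
These are the transition functions of the chains that visit the states in increasing and in decreasing order, and are killed after the last state. They are substochastic, they satisfy the Chapman–Kolmogorov equations, and they are strictly positive for $s>0$. Moreover
$$\lambda_j\,\mu_s(i,j)=\lambda_i\,\nu_s(j,i),\tag{4.1}$$
since both sides give the continuous density of $\sum_{i\le m\le j}\tau_m$ at $s$.

**Qubits.** Let $L_0$ have an orthonormal basis $(\delta_d)$ indexed by the finite sets $d\subset\mathbb N$. Define
$$Z_m\delta_d=(-1)^{|d\cap\{m\}|}\delta_d,\qquad X_m\delta_d=\delta_{d\triangle\{m\}}.$$
Thus $L_0$ is the infinite tensor product of qubits with reference vector $|0\rangle$.

On $L=L_0\oplus L_0$ put $P_m=Z_m\oplus X_m$ and $Q_m=X_m\oplus Z_m$. For an interval $I=[i,j)\subseteq\mathbb N$ and a finite set $d\subseteq I$, let $P_{I,d}$ project onto the subspace where $P_m=-1$ for $m\in d$ and $P_m=1$ for $m\in I\setminus d$. Define $Q_{I,d}$ likewise. For $I=\emptyset$ both are the identity.

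For fixed $I$, the projections $P_{I,d}$ are nonzero and mutually orthogonal, and so are the $Q_{I,d}$. No nonzero vector of $L_0$ is fixed by infinitely many $X_m$. So for infinite $I$, the projection $P_{I,d}$ lives on the first summand of $L$ and $Q_{I,d}$ on the second.

Define maps on $B(L)$ by
$$\Pi_I(c)=\sum_dP_{I,d}\,c\,P_{I,d},\qquad\Pi'_J(c)=\sum_eQ_{J,e}\,c\,Q_{J,e}.$$
Then $\Pi_{[i,m)}$ and $\Pi_{[m,j)}$ commute and have product $\Pi_{[i,j)}$. The same holds for $\Pi'$.

Every $\Pi_I$ commutes with every $\Pi'_J$. If $I$ and $J$ are both infinite, both composites vanish. Otherwise suppose, by symmetry, that $J\subseteq[0,n)$, and write $\Pi_I=\Pi_{I\cap[0,n)}\Pi_{I\setminus[0,n)}$. The first factor is a product of maps $c\mapsto(c+P_mcP_m)/2$. These commute with the corresponding maps for $Q$, because the $P$'s and $Q$'s commute up to sign. The Kraus operators of the second factor commute with those of $\Pi'_J$.

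**The maps.** Let $H=\ell^2(\bar{\mathbb N})\otimes\ell^2(\bar{\mathbb N})\otimes L$. Let $\Phi_s(b)=\sum A^*bA$, where $A$ runs over the operators
$$A_s^0=\sum_i\sqrt{\mu_s(i,i)}\;|i\rangle\langle i|\otimes1\otimes1,\qquad
\sqrt{\mu_s(i,j)}\;|j\rangle\langle i|\otimes1\otimes P_{[i,j),d}\quad(i<j).$$
Define $\Psi_t$ in the same way from
$$B_t^0=\sum_k\sqrt{\nu_t(k,k)}\;1\otimes|k\rangle\langle k|\otimes1,\qquad
\sqrt{\nu_t(l,k)}\;1\otimes|k\rangle\langle l|\otimes Q_{[k,l),e}\quad(k<l).$$
For $s,t>0$ each family is independent, as one sees by taking matrix entries in the clock variables.

In block form with respect to the first tensor factor,
$$\Phi_s(b)_{ii}=\sum_{j\ge i}\mu_s(i,j)\,(\mathrm{id}\otimes\Pi_{[i,j)})(b_{jj}),\qquad
\Phi_s(b)_{ii'}=\exp\big(-s(\lambda_i+\lambda_{i'})/2\big)\,b_{ii'}\quad(i\ne i').$$
So $\Phi$ is a CP-semigroup. As $s\to0$ we have $A^0_s\to1$ strongly, while the other Kraus operators satisfy $\sum A^*A\le1-(A^0_s)^2$. Hence $\|\varphi\circ\Phi_s-\varphi\|\to0$ for normal $\varphi$. The same arguments apply to $\Psi$.

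The two semigroups act on different clocks, and $\Pi_I$ commutes with $\Pi'_J$. So they commute, and $T_{(s,t)}=\Phi_s\Psi_t$ is a continuous CP-semigroup.

Put $c_{(s,t)}=A_s^0B_t^0$, and define a continuous Markov semigroup on $B(H\oplus\mathbb C)$ by
$$T'_x\begin{pmatrix}b&v\\w^*&z\end{pmatrix}=\begin{pmatrix}T_x(b)+z(1-T_x(1))&c_xv\\(c_xw)^*&z\end{pmatrix}.$$
To see complete positivity, extend the Kraus operator $c_x$ of $T_x$ to $c_x\oplus1$, extend the others by $0$, and add the completely positive term $z(1-T_x(1))$.

By Theorem A, $T'$ has a continuous normal dilation.

**Suppose that $T'$ has a full dilation.** Lemma 1, with $q$ the projection onto $\mathbb C$, gives a full strong dilation of $T$. Take $F$ and $V$ from Lemma 2. The products in $F$ are unitary.

### 4.2. The forced crossings

For $s,t>0$, Lemma 2(2) gives orthonormal families $\alpha_s(I,d)\in F_{(s,0)}$ and $\beta_t(J,e)\in F_{(0,t)}$ corresponding to the Kraus operators. The empty interval corresponds to $A^0_s$ or $B^0_t$.

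**Lemma 5.** *If at least one of $I,J$ is finite, then*
$$\alpha_s(I,d)\,\beta_t(J,e)=2^{-|I\cap J|}\sum_{f,g\subseteq I\cap J}(-1)^{|f\cap g|}\,\beta_t(J,e\triangle g)\,\alpha_s(I,d\triangle f).\tag{4.2}$$
*In particular, the two vectors commute if $I\cap J=\emptyset$.*

*Proof.* Factor $V_{(s,t)}$ in the two possible orders and take matrix entries in both clocks. After cancelling a positive scalar, we obtain
$$\sum_{d',e'}P_{I,d'}Q_{J,e'}\otimes\alpha_s(I,d')\beta_t(J,e')=\sum_{d',e'}Q_{J,e'}P_{I,d'}\otimes\beta_t(J,e')\alpha_s(I,d').\tag{4.3}$$

Suppose $J$ is finite, and work in the first summand of $L$. Identify sets with their indicator sequences. Let $|0\rangle,|1\rangle$ be the $Z$-eigenbasis of a qubit and $|\hat0\rangle,|\hat1\rangle$ the $X$-eigenbasis, so that $\langle a|\hat b\rangle=2^{-1/2}(-1)^{ab}$.

Define product vectors $\phi,\psi\in L_0$ by
$$(\phi_m,\psi_m)=\begin{cases}(|d_m\rangle,|\hat e_m\rangle)&m\in I\cap J,\\(|d_m\rangle,|d_m\rangle)&m\in I\setminus J,\\(|\hat e_m\rangle,|\hat e_m\rangle)&m\in J\setminus I,\\(|0\rangle,|0\rangle)&\text{otherwise.}\end{cases}$$
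They belong to $L_0$ because $d$ and $J$ are finite. Apply $\langle\phi,\cdot\,\psi\rangle$ to (4.3).

On the left only $(d',e')=(d,e)$ survives, with coefficient $\prod_{m\in I\cap J}2^{-1/2}(-1)^{d_me_m}$. On the right the surviving terms have $d'=d$ and $e'=e$ outside $I\cap J$, with coefficient
$$\prod_{m\in I\cap J}2^{-3/2}(-1)^{d_me'_m+e'_md'_m+d'_me_m}.$$
The ratio of the coefficients is $\prod_{m\in I\cap J}\tfrac12(-1)^{(d_m+d'_m)(e_m+e'_m)}$. This gives (4.2).

If instead $I$ is finite, use the second summand of $L$ and exchange the two bases. ∎

### 4.3. Infinite entanglement

The unitary product identifies $F_{(1,1)}$ with $F_{(0,1)}\otimes F_{(1,0)}$. Define a norm on it by
$$\|\zeta\|_\vee=\sup\{|\langle yx,\zeta\rangle|:\ y\in F_{(0,1)},\ x\in F_{(1,0)},\ \|x\|=\|y\|=1\}\le\|\zeta\|.$$
This is the largest Schmidt coefficient of $\zeta$, that is, the operator norm of $\zeta$ viewed as a Hilbert–Schmidt operator. We shall find a nonzero vector with $\|\zeta\|_\vee=0$. The underlying fact, that a Hilbert space tensor product cannot hold infinitely many maximally entangled pairs, is familiar from [KSW].

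Put
$$a_s(i,j)=\sqrt{\mu_s(i,j)}\;\alpha_s([i,j),\emptyset),\qquad b_t(l,k)=\sqrt{\nu_t(l,k)}\;\beta_t([k,l),\emptyset),$$
with $a_0$ and $b_0$ equal to Kronecker deltas in $F_0=\mathbb C$. The vector $\delta_\emptyset\oplus0$ is fixed by all $P_m$, and $0\oplus\delta_\emptyset$ is fixed by all $Q_m$. Evaluating Lemma 2(1) on these vectors gives
$$a_{s'+s}(i,j)=\sum_{i\le m\le j}a_{s'}(m,j)\,a_s(i,m),\qquad b_{t'+t}(l,k)=\sum_{k\le m\le l}b_{t'}(m,k)\,b_t(l,m).\tag{4.4}$$
Let $\xi=a_1(0,\infty)$ and $\eta=b_1(\infty,0)$. Both are nonzero, so $\xi\eta\ne0$.

Divide $[0,1]$ into $n$ equal cells and iterate (4.4). This writes $\xi$ and $\eta$ as sums over the possible sequences of clock values at the grid points. Different sequences give orthogonal terms, as one sees at the first place where they differ. Grouping the terms by the cell in which the clock reaches or leaves infinity gives orthogonal decompositions
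$$\xi=\sum_{0\le r<n,\ j\in\mathbb N}\xi_{r,j},\qquad\eta=\sum_{0\le r<n,\ j\in\mathbb N}\eta_{r,j},$$
where
$$\begin{aligned}\xi_{r,j}&=a_{1-(r+1)/n}(\infty,\infty)\;a_{1/n}(j,\infty)\;a_{r/n}(0,j),\\
\eta_{r,j}&=b_{r/n}(j,0)\;b_{1/n}(\infty,j)\;b_{1-(r+1)/n}(\infty,\infty).\end{aligned}$$
By (4.1) and $\lambda_0=\lambda_\infty$, the two vectors have the same squared norm, which we call $w_{r,j}$. We have
$$\sum_{r,j}w_{r,j}\le1,\qquad w_{r,j}\le\mu_{r/n}(0,j)\,\mu_{1/n}(j,\infty).\tag{4.5}$$

**Lemma 6.** *For $j,l\ge1$,*
$$\|\xi_{r,j}\,\eta_{r',l}\|_\vee\le2^{-\min(j,l)/2}\,\|\xi_{r,j}\|\,\|\eta_{r',l}\|.$$

*Proof.* We may assume that both vectors are nonzero, so $s=r/n$ and $t=r'/n$ are positive. We treat $j\ge l$. The other case follows by reversing all products and exchanging $\alpha$ with $\beta$.

After normalising, the product is
$$\zeta=x\;\alpha_s([0,j),\emptyset)\;\beta_t([0,l),\emptyset)\;y.$$
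Here the unit vector $x\in F_{(1-s,0)}$ involves only the intervals $[j,\infty)$ and $\emptyset$. The unit vector $y\in F_{(0,1-t)}$ involves only $[l,\infty)$ and $\emptyset$.

Let $f,g\subseteq[0,l)$. By Lemma 5, $x$ commutes with $\beta_t([0,l),g)$. The same lemma gives
$$\alpha_s([0,j),f)\,y=\sum_{f'\subseteq[l,j)}y_{f'}\;\alpha_s([0,j),f\cup f'),$$
with vectors $y_{f'}\in F_{(0,1-t)}$ that do not depend on $f$.

Cross the two middle factors of $\zeta$ by (4.2), and then use these two facts. This gives
$$\zeta=2^{-l}\sum_{f,g\subseteq[0,l)}(-1)^{|f\cap g|}\sum_{f'\subseteq[l,j)}\beta_t([0,l),g)\;(xy_{f'})\;\alpha_s([0,j),f\cup f').$$
Lemma 5 does not determine how $x$ crosses $y_{f'}$. However, the products are unitary, so $xy_{f'}$ is some vector of $F_{(0,1-t)}\otimes F_{(1-s,0)}$. It does not depend on $f$ or $g$.

The $\alpha$'s and $\beta$'s are orthonormal. So, up to isometries into $F_{(0,1)}$ and $F_{(1,0)}$, the vector $\zeta$ is the tensor product of two bipartite unit vectors:
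$$2^{-l}\sum_{f,g}(-1)^{|f\cap g|}\,\delta_g\otimes\delta_f\qquad\text{and}\qquad\sum_{f'}xy_{f'}\otimes\delta_{f'} .$$
The matrix of the first is $2^{-l/2}$ times a unitary. The second has operator norm at most $1$. Operator norms multiply under tensor products, so $\|\zeta\|_\vee\le2^{-l/2}$. ∎

Put $\kappa=\lfloor n^{1/3}\rfloor$. Let $\xi'$ and $\eta'$ be the sums of the terms with $\kappa\le j\le n^2$. We estimate the omitted terms.

*Small $j$.* The second bound in (4.5) is the probability that the increasing chain, started at $0$, is at $j$ at time $r/n$ and at $\infty$ at time $(r+1)/n$. These events are disjoint. If $j<\kappa$, each of them forces $\tau_\kappa\le1/n$. Thus
$$\sum_r\sum_{j<\kappa}w_{r,j}\le(\kappa+1)^2/n.$$

*Large $j$.* The density of $\tau_0$ is at most $1$. Conditioning on the other holding times gives $\mu_s(0,j)\le\mathbb E\,\tau_j=(j+1)^{-2}$ for $1\le j<\infty$. Thus
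$$\sum_r\sum_{j>n^2}w_{r,j}\le n\cdot n^{-2}=1/n.$$

Hence $\xi'\to\xi$ and $\eta'\to\eta$ as $n\to\infty$.

Each of $\xi',\eta'$ has at most $n^3$ terms. By Cauchy–Schwarz, the norms of these terms sum to at most $n^{3/2}$. Lemma 6 gives
$$\|\xi\eta\|_\vee\le\|\xi\eta-\xi'\eta'\|+n^3\,2^{-\kappa/2}\longrightarrow0 .$$
So $\xi\eta=0$, a contradiction. Therefore $T'$ has no full dilation, which proves Theorem B. ∎

## 5. Proof of Theorem C

We use an obstruction to strong dilations that survives rescaling, an idea from [SSo, SSk]. The new point is that after enough rescaling a dilation that is not strong does exist.

Let $H=\mathbb C^7$ have orthonormal basis $\Omega,u_0,u_1,v,w,z_0,z_1$. For $r=0,1$ define operators by
$$\begin{aligned}a_r&:\ \Omega\mapsto u_r,\quad v\mapsto(-1)^rz_r,\quad w\mapsto z_{1-r},\\
b&:\ \Omega\mapsto v,\quad u_r\mapsto z_r,\quad w\mapsto z_0,\\
c&:\ \Omega\mapsto w,\quad u_r\mapsto z_r,\quad v\mapsto z_0,\end{aligned}$$
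with all other basis vectors sent to $0$. Then $ba_r=ca_r=|z_r\rangle\langle\Omega|$, and
$$a_rb=(-1)^r\,ba_r,\qquad a_rc=ca_{1-r},\qquad bc=cb=|z_0\rangle\langle\Omega|.\tag{5.1}$$
The products $a_ra_{r'}$, $b^2$, $c^2$ and all triple products vanish.

Put $\lambda=1/27$. By (5.1), the completely positive contractions
$$m\mapsto\lambda^2\sum_ra_r^*ma_r,\qquad m\mapsto\lambda^2b^*mb,\qquad m\mapsto\lambda^2c^*mc$$
commute. Let $T$ be the CP-semigroup over $\mathbb N^3$ that they generate.

**There is no strong dilation.** Otherwise Lemma 2 gives unit vectors $\alpha_0,\alpha_1,\beta,\gamma$ such that the maps $V$ of the three generators are
$$\lambda\sum_ra_r\otimes\alpha_r,\qquad\lambda\,b\otimes\beta,\qquad\lambda\,c\otimes\gamma.$$
For each pair of generators, compare the two factorisations given by Lemma 2(1). Using (5.1), we get
$$\beta\alpha_r=(-1)^r\alpha_r\beta,\qquad\gamma\alpha_r=\alpha_{1-r}\gamma,\qquad\beta\gamma=\gamma\beta.$$
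These crossings violate the Yang–Baxter equation:
$$-\alpha_1\beta\gamma=\beta\alpha_1\gamma=\beta\gamma\alpha_0=\gamma\beta\alpha_0=\gamma\alpha_0\beta=\alpha_1\gamma\beta=\alpha_1\beta\gamma .$$
This is impossible, because $\alpha_1\beta\gamma$ is a unit vector.

**There is a full dilation.** Let $G$ be the direct product of the free monoid on two letters with $\mathbb N^2$. Grade it by $\mathbb N^3$, using word length in the first coordinate.

The nonzero maps $T_k$ with $k\ne0$ have nine Kraus operators in all:
$$\lambda a_r,\quad\lambda b,\quad\lambda c,\quad\lambda^2ba_r,\quad\lambda^2ca_r,\quad\lambda^2bc.$$
Each has norm at most $\sqrt2\,\lambda$. The monoid $G$ has $2^{k_1}$ elements of degree $k$. So we can label these operators as $C_g$, for $g$ in a nine-element set $W\subset G\setminus\{1\}$, in such a way that
$$T_k(m)=\sum_{\deg g=k}C_g^*\,m\,C_g\qquad\text{for all }k.$$
Here $C_1=1$, and $C_g=0$ for $g\notin W\cup\{1\}$.

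Let $K$ be the direct sum of ten copies of $\ell^2(G)\otimes H$. Let $S_g$ be the left shift $\delta_{g'}\mapsto\delta_{gg'}$ acting on every copy. Shifts of the same degree are isometries with orthogonal ranges. Each element of degree $k+l$ factors uniquely as an element of degree $k$ times one of degree $l$. Therefore
$$\theta_k(a)=\sum_{\deg g=k}S_g\,a\,S_g^*$$
is a semigroup of normal endomorphisms of $B(K)$.

We have $9\lambda+\lambda^{-1}\sum_{g\in W}C_g^*C_g\le27\lambda=1$. So we may put
$$D=\Big(1-9\lambda-\lambda^{-1}\sum_{g\in W}C_g^*C_g\Big)^{1/2}$$
and define an isometry $J:H\to K$ by
$$Jh=(\delta_1\otimes Dh)\ \oplus\ \bigoplus_{g\in W}\big(\lambda^{1/2}\,\delta_1\otimes h+\lambda^{-1/2}\,\delta_g\otimes C_gh\big).$$

Let $g\ne1$. In the copy indexed by $g'\in W$, the vector $Jh$ is supported on $\{1,g'\}$ and $S_gJh'$ is supported on $\{g,gg'\}$. These sets meet only when $g=g'$, and then only at $g$. The first copy contributes nothing. Hence $\langle Jh,S_gJh'\rangle=\langle C_gh,h'\rangle$.

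Thus $J^*S_gJ=C_g^*$ for every $g\in G$, and
$$J^*\theta_k(JmJ^*)J=\sum_{\deg g=k}C_g^*\,m\,C_g=T_k(m).$$
So $(B(K),\theta,JJ^*)$ is a full dilation of $T$. ∎
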